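\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{pro}[Th]{Proposition}
\newtheorem{ex}[Th]{Example}
\newtheorem{rk}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\bpr}{\noindent\emph{Proof: }}
\newcommand{\epr}{\hfill$\Box$\medskip}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}

\title{On the stochastic Cahn-Hilliard equation in dimension 4 and 5:\\
a pathwise proof of global existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cardon-Weber and Millet on function-valued
solutions of the Cahn-Hilliard equation in dimension 4 and 5, driven by a
space-correlated Gaussian noise. Apart from one contraction estimate, the only
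probabilistic fact used is that the stochastic convolution is bounded. The rest is
a deterministic bound obtained from four energy identities. Under Neumann
conditions, a source term of quadratic growth can make the original statement
false; in that case we prove that the solution explodes only if its mean value does.
\end{abstract}

\section{Introduction - Evolution equation}

Fix $T>0$ and $d\in\{4,5\}$. Let $Q$ be either $[0,\pi]^d$ or the closure of a
bounded open subset of $\bR^d$ with boundary of class $\mathcal C^{4+\lambda}$,
$\lambda>0$. We study the equation
\begin{equation}\label{spde}
\partial_t u+\Delta^2u-\Delta R(u)=\sigma(t,x,u)\,\dot F+g(t,x,u)
+\sum_{i=1}^N D_x^{k_i}\big(b_i(t,x,u)\big),\qquad u(0)=u_0 .
\end{equation}
Here $R$ is a cubic polynomial, $|k_i|\le2$, and $F$ is a Gaussian noise, white in
time and correlated in space. On $\partial Q$ we impose either the Dirichlet
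conditions $u=\Delta u=0$ or the Neumann conditions
$\partial_\nu u=\partial_\nu\Delta u=0$.

Let $A=-\Delta$ with the corresponding boundary condition, and let $\bar\phi$ be
the orthogonal projection of $\phi$ on $\ker A$. Thus $\bar\phi=0$ in the Dirichlet
case, and $\bar\phi$ is the mean value of $\phi$ (on each component of $Q$) in the
Neumann case. The semi-group $S(t)=e^{-tA^2}$ has a symmetric kernel $G$, and for
$|k|\le2$, $0<t\le T$,
\begin{equation}\label{green}
|D_x^kG(t,x,y)|\le C\,t^{-|k|/4}\,p_t(x-y),\qquad
p_t(x)=t^{-d/4}\exp\big(-c\,|x|^{4/3}t^{-1/3}\big).
\end{equation}
This is due to S.D.~Eidelman and S.D.~Ivasishen \cite{EI}; on the cube it follows
by reflection. As in \cite{CM}, a solution of (\ref{spde}) is a solution of the
evolution equation
\begin{equation}\label{evol}
u(t)=S(t)u_0+I(\sigma(u))(t)+J(u)(t),
\end{equation}
where $\sigma(u)$ stands for $\sigma(s,y,u(s,y))$, and so on, and
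\begin{align*}
I(\phi)(t,x)&=\int_0^t\!\int_Q G(t-s,x,y)\,\phi(s,y)\,F(ds,dy),\\
J(u)(t,x)&=\int_0^t\!\int_Q\Big[\Delta G(t-s,x,y)R(u)+G(t-s,x,y)g(u)
+\sum_i H_i(t-s,x,y)b_i(u)\Big]dy\,ds .
\end{align*}
Both $H_i=D_x^{k_i}G$ and $H_i=(-1)^{|k_i|}D_y^{k_i}G$ occur in \cite{CM}, and we
allow either.

We write $|\cdot|_p$ for the norm of $L^p(Q)$, and $\|\cdot\|_p$ for the $L^p$ norm
in time and space. Each kernel $H$ appearing in $J$ is dominated by
$Ct^{-1/2}p_t(x-y)$. Put
$\cH\xi(t,x)=\int_0^t\int_QH(t-s,x,y)\xi(s,y)\,dy\,ds$. For $1\le p\le r\le\infty$,
Young's inequality and then H\"older's inequality in time give, since $d\le5$,
\begin{align}
|\cH\xi(t)|_r&\le C\int_0^t(t-s)^{-\frac12-\frac d4(\frac1p-\frac1r)}\,|\xi(s)|_p\,ds,
\label{Y1}\\
\sup_t|\cH\xi(t)|_r&\le C\,\|\xi\|_p\qquad\text{if }\ \tfrac9p-\tfrac5r<2 .\label{Y2}
\end{align}

C.~Cardon-Weber and A.~Millet \cite[Theorem 3.3]{CM} state that (\ref{evol}) has a
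unique solution in $L^\infty([0,T],L^q(Q))$ when $u_0\in L^q(Q)$, $q>d$. (We refer
throughout to the arXiv version.) Their hypotheses allow $g$ to grow quadratically.
Under Neumann conditions this is too much.

\begin{ex}\label{blow}
Take Neumann conditions, $\sigma=b_i=0$, $g(t,x,u)=u^2$ and $u_0=1$. Then
$u(t,x)=(1-t)^{-1}$ solves (\ref{evol}) on $[0,1[$. By uniqueness
(Lemma \ref{local}), there is no solution in $L^\infty([0,T],L^q(Q))$ if $T\ge1$.
\end{ex}

In dimension at most 3, the stochastic Cahn-Hilliard equation was studied by
G.~Da~Prato and A.~Debussche \cite{DPD} and by C.~Cardon-Weber \cite{CW}. Their
scheme, also followed in \cite{CM}, is to subtract the stochastic convolution and to
estimate the remainder in $H^{-1}$ and in $L^2$. This gives a bound in
$L^\infty_tL^2_x\cap L^2_tH^2_x$. In \cite{CM} a bound in $L^a_tL^r_x$, for all
$a\ge2$ and $2\le r<\frac{2d}{d-4}$, is then deduced by interpolation. That step
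is not valid. The functions $n^{d/2}\psi(n^4t,nx)$ show that such an embedding
requires $\frac4a+\frac dr\ge\frac d2$. The subsequent estimate of the cubic term
requires $\frac{12}a+\frac{3d}r<2+\frac dq$, and the two conditions are incompatible.

For $d\le3$, D.~Antonopoulou, G.~Karali and A.~Millet \cite{AKM} replace
interpolation by the embedding $H^2\subset L^\infty$, which fails for $d\ge4$.
Recently S.~Bau, G.~Chiusole, S.~Geiss, K.~Klioba and T.~Werner \cite{BCGKW}
obtained global solutions for $d\le4$, with a noise regular enough for the solution
to lie in $H^1$. The noise considered here is in general rougher. We know of no
other proof of the theorem of \cite{CM}.
\medskip

Theorem \ref{main} below proves the statement of \cite{CM} in full under Dirichlet
conditions, and under Neumann conditions when $g$ has linear growth. In the
remaining case, which contains Example \ref{blow}, it shows that the statement holds
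if and only if the mean value of the solution stays bounded. L.~Cherfils,
A.~Miranville and S.~Zelik \cite{CMZ} found an alternative of this kind for a
deterministic equation.

The proof needs no estimates of increments of $G$, no Garsia lemma, no Galerkin
approximation and no moment bounds uniform in the truncation. The monotonicity
condition (C1) imposed on the covariance in \cite{CM} is not needed either. We use
the classical linear $L^p$ theory and four energy identities. The first two are
those of \cite{DPD,CW,CM}. The other two, for the free energy and for the time
derivative, are standard for the deterministic equation, and so is the elliptic
estimate (\ref{ell}); see J.~Pennant and S.~Zelik \cite{PZ}. The new point is that
they can be used under a perturbation which is merely bounded, if one linear
correction is subtracted before each of them. These subtractions are in the spirit
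of \cite{DPD2}.
\medskip

Section 2 deals with the stochastic convolution. In Section 3 we construct the local
solution, prove the deterministic bound and deduce the theorem. The letter $C$
denotes constants whose value may vary.

\section{Stochastic convolution with a space correlated noise}

The noise $F$ is a centered Gaussian martingale measure in the sense of J.B.~Walsh
\cite{W}, with covariance
\[
E\big(F(\varphi)F(\psi)\big)=\int_0^\infty\!\!\int_Q\!\int_Q
\varphi(t,y)\,f(y-y')\,\psi(t,y')\,dy\,dy'\,dt .
\]
The function $f\ge0$ is even and continuous on $(Q-Q)\setminus\{0\}$, and we extend
it by $0$. As in \cite{CM} we assume that, for some $\varepsilon\in\,]0,1[$,
\begin{equation}\label{cov}
\int_{|v|\le1}f(v)\,|v|^{4-d(1+\varepsilon)}\,dv<\infty .
\end{equation}
Set $\kappa=d\varepsilon/4$. Let $I_\alpha(\phi)$ be defined as $I(\phi)$, with the
additional factor $(t-s)^{-\alpha}$ in the integrand.

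\begin{lem}\label{noise}
Let $\phi$ be a predictable random field.

(i) For $2\le p<\infty$, $0\le\alpha<\kappa/2$ and $t\le T$,
\[
E|I_\alpha(\phi)(t)|_p^p\le C\int_0^t(t-s)^{\kappa-2\alpha-1}\,E|\phi(s)|_p^p\,ds .
\]

(ii) If $\phi$ is bounded, then $I(\phi)$ has a version with paths in
$\mathcal C([0,T],L^\infty(Q))$.
\end{lem}

\bpr (i) Let $\Lambda_t=p_t\cdot(f*p_t)$. By (\ref{green}) and the inequality
$2|ab|\le a^2+b^2$, for any function $\psi$ on $Q$,
\[
\int_Q\!\int_Q|G(t,x,y)\psi(y)|\,f(y-y')\,|G(t,x,y')\psi(y')|\,dy\,dy'
\le C\,(\Lambda_t*\psi^2)(x).
\]
Since $p_1*p_1$ is bounded and rapidly decreasing, scaling gives
$(p_t*p_t)(v)\le Ct^{\kappa-1}|v|^{4-d-4\kappa}$. Hence
$\int\Lambda_t=\int f\,(p_t*p_t)\le Ct^{\kappa-1}$ by (\ref{cov}). Apply
Burkholder's inequality at each $x$, then Minkowski's and Young's inequalities in
$L^{p/2}(Q)$. This yields
\[
E|I_\alpha(\phi)(t)|_p^p\le
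C\,E\Big(\int_0^t(t-s)^{\kappa-2\alpha-1}|\phi(s)|_p^2\,ds\Big)^{p/2},
\]
and H\"older's inequality gives (i).

(ii) Fix $0<\alpha<\kappa/2$ and $p>\max(2,\frac{4+d}{4\alpha})$. By (i),
$\|I_\alpha(\phi)\|_p<\infty$ a.s. The factorization formula of \cite{DKZ}, which
follows from the stochastic Fubini theorem, reads
\[
I(\phi)(t)=\frac{\sin\pi\alpha}{\pi}\int_0^t(t-s)^{\alpha-1}S(t-s)\,I_\alpha(\phi)(s)\,ds .
\]
The norm of $t^{\alpha-1}S(t):L^p\to L^\infty$ is at most
$Ct^{\alpha-1-d/(4p)}$, which belongs to $L^{p/(p-1)}(0,T)$. The convolution is
therefore continuous with values in $L^\infty(Q)$. \epr

\section{Existence of solutions}

The coefficients are measurable. The following assumptions hold uniformly in $(t,x)$.
\begin{description}
\item[(H.1)] $R$ is a cubic polynomial whose leading coefficient is positive.
\item[(H.2)] $\sigma$ is bounded; $\sigma$ and the $b_i$ are Lipschitz in the last
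variable; $b_i(t,x,0)$ and $g(t,x,0)$ are bounded; and
$|g(t,x,a)-g(t,x,a')|\le C(1+|a|+|a'|)\,|a-a'|$.
\item[(H.3)] $u_0\in L^q(Q)$, where $d<q<\infty$.
\item[(H.4)] $|k_i|\le2$ for every $i$.
\end{description}
Condition (H.4) of \cite{CM} mentions $|k_i|\le3$, but it also imposes the
conditions of Example 1.1 there, which force $|k_i|\le2$.

\subsection{The case of truncated coefficients}

\begin{lem}\label{local}
Assume (\ref{cov}) and (H.1)-(H.4). There exist a stopping time $\tau\in\,]0,T]$
and an adapted solution $u$ of (\ref{evol}) on $[0,\tau[$, continuous in $L^q(Q)$,
such that a.s. one of the following holds:

(a) $\tau=T$ and $u$ extends to a continuous solution on $[0,T]$;

(b) $\sup_{t<\tau}|u(t)|_q=\infty$, in which case we say that $u$ explodes.

\noindent Any adapted solution with paths in $L^\infty([0,T],L^q(Q))$ coincides
with $u$. Moreover $u$ is bounded on $[t_0,t_1]\times Q$ whenever $0<t_0<t_1<\tau$,
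and $t_1=T$ is allowed in case (a).
\end{lem}

\bpr The map $\pi_n\phi=\phi\,\min(1,n/|\phi|_q)$ is Lipschitz on $L^q$. The maps
$R,g,b_i$ are Lipschitz from bounded subsets of $L^q$ to $L^{q/3}$. Set
$\Gamma_nu=S(\cdot)u_0+I(\sigma(u))+J(\pi_nu)$. By Lemma \ref{noise} (i), and
(\ref{Y1}) with $(p,r)=(q/3,q)$,
\begin{equation}\label{contr}
E|\Gamma_nu(t)-\Gamma_nu'(t)|_q^q\le C_n\int_0^t(t-s)^{-\beta}E|u(s)-u'(s)|_q^q\,ds,
\end{equation}
where $\beta=\max(1-\kappa,\frac12+\frac d{2q})<1$. For large $\ell$, the map
$\Gamma_n$ is thus a contraction on predictable processes for the norm
$(\int_0^Te^{-\ell t}E|u(t)|_q^q\,dt)^{1/q}$. Its fixed point $u_n$ has a version
continuous in $L^q$. Indeed, Lemma \ref{noise} (ii) applies to $I$, and $J$ is a
convolution in time of integrable kernels with bounded functions. For the same
reason, every solution with paths in $L^\infty([0,T],L^q(Q))$ has a continuous version.

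Consider two continuous solutions, stopped when one of their norms reaches $n$. By
(\ref{contr}), the local property of stochastic integrals and Gronwall's lemma, they
agree up to that time. Hence the $u_n$ are consistent up to the times
$\tau_n=T\wedge\inf\{t:|u_n(t)|_q\ge n\}$, and they define $u$ up to
$\tau=\lim\tau_n$. This gives the alternative and uniqueness.

The first two terms of (\ref{evol}) are bounded on $[t_0,T]\times Q$. Suppose that
for some $p\ge q$, $|u(t)|_p$ is bounded on every interval $[t_0,t_1]$; this is true
for $p=q$. Let $\frac1r=(\frac1p-\delta)^+$ with $\delta=\frac1d-\frac1q>0$. For
$t\in[t_0,t_1]$, split the integral $J(u)(t)$ at $s=t_0/2$. On the first part the
kernels are bounded. On the second, use (\ref{Y1}) with the pair $(p/3,r)$, for which
\[
\tfrac12+\tfrac d4\big(\tfrac3p-\tfrac1r\big)\le\tfrac34+\tfrac d{4q}<1 .
\]
So $|u(t)|_r$ is bounded on $[t_0,t_1]$. After finitely many steps $r=\infty$. \epr

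\subsection{A deterministic estimate}

In this subsection time runs over $[0,t_1]$ with $t_1\le T$, and constants do not
depend on $t_1$. We set
\[
B\xi(t)=\int_0^tAS(t-s)\,\xi(s)\,ds .
\]
This operator satisfies (\ref{Y1}) and (\ref{Y2}). We use two classical linear
results, valid for $1<p<\infty$. On the cube they follow from the periodic case by
reflection.
\begin{description}
\item[(L1)] \cite{ADN} The domain $D_p$ of $A$ in $L^p(Q)$ consists of the functions
of $W^{2,p}(Q)$ which satisfy $\phi=0$ (resp. $\partial_\nu\phi=0$) on $\partial Q$.
The operator $A$ is an isomorphism from $\{\phi\in D_p:\bar\phi=0\}$ onto
$\{\phi\in L^p:\bar\phi=0\}$. We put $A^{-1}=0$ on $\ker A$.
\item[(L2)] \cite{So,HP} The function $\psi(t)=\int_0^tS(t-s)\xi(s)\,ds$ solves
$\partial_t\psi+A^2\psi=\xi$, and
$\|\partial_t\psi\|_p+\|A^2\psi\|_p\le C\|\xi\|_p$.
\end{description}

Let $\cX$ be the set of bounded functions which belong to $L^p(0,t_1;D_p)$ for all
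finite $p$. It is closed under products. Suppose that $\xi$ is bounded and
$\phi=-B\xi$. Then $\phi\in\cX$, $\phi(0)=0$, $\bar\phi=0$, and
\begin{equation}\label{MR1}
\partial_t\phi=-A(A\phi+\xi)\ \text{ in }L^2(0,t_1;D_2'),\qquad
\|A\phi\|_p\le C\|\xi\|_p .
\end{equation}
If moreover $\xi\in\cX$, then (L2) applied to $A\xi$ gives
\begin{equation}\label{MR2}
\|\partial_t\phi\|_p+\|A^2\phi\|_p\le C\|A\xi\|_p .
\end{equation}
With this regularity, the energy identities below are justified by mollifying in
time. By (L1), the Gagliardo-Nirenberg inequality \cite{N} and H\"older's inequality
in time,
\begin{equation}\label{GN}
\|\nabla\phi\|_r^2\le C\|\phi\|_p\|A\phi\|_m,\qquad
\tfrac2r=\tfrac1p+\tfrac1m,\quad 1<m<\infty,\quad 1<p\le\infty .
\end{equation}

We need two more inequalities, at a fixed time. Since $d\le5$, we have
$H^1\subset L^{10/3}$, and for $\mu\in D_2$,
\begin{equation}\label{sob}
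|\mu-\bar\mu|_{10/3}\le C|\nabla\mu|_2 .
\end{equation}
For bounded $\phi\in D_{10/3}$ and $\eta\in L^{10}$,
\begin{equation}\label{ell}
|\phi+\eta|_{10}^3\le C\big(|A\phi+(\phi+\eta)^3|_{10/3}+|\eta|_{10}^3\big).
\end{equation}
To see this, integrate $A\phi+(\phi+\eta)^3$ against $\phi^7$, and use
$\int\phi^7A\phi\ge0$ and $(\phi+\eta)^3\phi^7\ge\frac12\phi^{10}-C\eta^{10}$.

\begin{pro}\label{apriori}
Let $u,z,\rho$ be bounded functions on $[0,t_1]\times Q$ such that
$u=z-B(u^3+\rho)$. Assume that for some $K$ and all $t$,
\begin{gather}
|\rho(t)|_p\le K\big(1+|u(t)|_{2p}^2\big)\quad\text{for }2\le p\le5,\label{A1}\\
|z(t)|_4\le K+K\int_0^t(t-s)^{-1/2}|u(s)|_4\,ds,\qquad
\|z\|_\infty\le K\big(1+\|u\|_{24/5}\big).\label{A2}
\end{gather}
Then $\|u\|_\infty\le C$, where $C$ depends only on $K$, $T$ and $Q$.
\end{pro}

\bpr Let $v=u-z$, so that $v\in\cX$ and $\partial_tv=-A(Av+u^3+\rho)$. We bound $v$
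successively in $L^4$, $L^{24/5}$, $L^{38/5}$ and $L^{10}$. All these norms are
finite, so lower powers of them can be absorbed.
\smallskip

\emph{Step 1: the $L^4$ bound.} Testing the equation with $A^{-1}v$ and using
(\ref{A1}), we get
\[
\tfrac12\tfrac d{dt}|A^{-1/2}v|_2^2+|\nabla v|_2^2=-\int_Q(u^3+\rho)(u-z)
\le-\tfrac12|u|_4^4+C(1+|z|_4^4).
\]
Let $\Phi(t)=\int_0^t|u|_4^4\,ds$. By (\ref{A2}), H\"older's inequality and Fubini's
theorem,
\[
\Phi(t)\le C+C\int_0^t|z|_4^4\,ds\le C+C\int_0^t(t-s)^{-1/2}\Phi(s)\,ds .
\]
Gronwall's lemma gives $\|u\|_4+\|z\|_4+\|v\|_4\le C$.
\smallskip

\emph{Step 2: the $L^{24/5}$ bound.} Set
\[
h=u^3+\rho-v^3=z(u^2+uv+v^2)+\rho,\qquad Z=1+\|z\|_\infty .
\]
Step 1 gives $\|h\|_2\le CZ$. Testing $\partial_tv=-A(Av+v^3+h)$ with $v$, we get
\[
\tfrac12\tfrac d{dt}|v|_2^2+|Av|_2^2+\tfrac34|\nabla(v^2)|_2^2=-\int_Qh\,Av .
\]
With the embedding $H^1\subset L^{10/3}$ applied to $v^2$, this yields
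\[
\sup_t|v|_2^2+\|Av\|_2^2+\int_0^{t_1}|v|_{20/3}^4\,dt\le CZ^2 .
\]
Since $|v|_{24/5}^{24/5}\le|v|_{20/3}^4|v|_2^{4/5}$, we have
$\|v\|_{24/5}\le CZ^{7/12}$. Also
$\|z\|_{24/5}\le\|z\|_4^{5/6}Z^{1/6}$. Thus (\ref{A2}) gives $Z\le CZ^{7/12}$, and so
\begin{equation}\label{step2}
\|z\|_\infty+\sup_t|v|_2+\|Av\|_2\le C .
\end{equation}

\emph{Step 3: the $L^{38/5}$ bound.} We make the first correction:
\[
v=w+y,\qquad w=-B(v^3),\qquad y=-Bh .
\]
Put $V_p=1+\|v\|_p$. By (\ref{A1}), (\ref{step2}) and (\ref{MR1}), for
$p=\frac{38}5$ and $p=10$,
\begin{equation}\label{lin}
\|h\|_{p/2}+\|Ay\|_{p/2}\le CV_p^2,\qquad \|Av\|_{p/3}+\|Aw\|_{p/3}\le CV_p^3 .
\end{equation}
Since $v^3\in\cX$, (\ref{MR2}) applies to $w$. Let $\mu=Aw+v^3$. Then
$\partial_tw=-A\mu$ and $\partial_ty=-A(Ay+h)$, so that
\begin{equation}\label{energy}
\tfrac d{dt}\Big(\tfrac12|\nabla w|_2^2+\tfrac14|v|_4^4\Big)+|\nabla\mu|_2^2
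=-\int_Q(Ay+h)\,A(v^3).
\end{equation}

Write $P=V_{38/5}$. By (\ref{step2}) and (\ref{lin}),
\[
\|Av\|_{19/9}\le\|Av\|_2^{3/4}\|Av\|_{38/15}^{1/4}\le CP^{3/4}.
\]
We have $|A(v^3)|\le3v^2|Av|+6|v||\nabla v|^2$. Hence (\ref{GN}), with
$p=\frac{38}5$ and $m=\frac{19}9$, gives
\[
\|A(v^3)\|_{19/14}\le CP^2\|Av\|_{19/9}\le CP^{11/4}.
\]
As $\|Ay+h\|_{19/5}\le CP^2$, integrating (\ref{energy}) yields
$\sup_t|v|_4^4+\|\nabla\mu\|_2^2\le CP^{19/4}$.

Next, $Av+v^3=\mu+Ay$, and $|\bar\mu|\le C|v|_3^3\le C|v|_2|v|_4^2\le C|v|_4^2$. By
(\ref{ell}) with $\eta=0$, (\ref{sob}) and Step 1,
\[
\int_0^{t_1}|v|_{10}^6\,dt\le
C\big(\|\nabla\mu\|_2^2+\|v\|_4^4+\|Ay\|_{19/5}^2\big)\le CP^{19/4}.
\]
Since $|v|_{38/5}^{38/5}\le|v|_{10}^6|v|_4^{8/5}$, we obtain
$P^{38/5}\le C(P^{19/4})^{7/5}$, that is, $P\le CP^{7/8}$. So $P\le C$, and
\begin{equation}\label{step3}
\sup_t|v|_4+\int_0^{t_1}|v|_{10}^6\,dt+\sup_t|y|_{10}+\|v\|_{38/5}+\|w\|_{38/5}\le C .
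\end{equation}
The bound on $y$ comes from (\ref{Y2}) with $(p,r)=(\frac{19}5,10)$.
\smallskip

\emph{Step 4: the $L^{10}$ bound.} We make the second correction:
\[
w=w_1+y_1,\qquad w_1=-B(w^3),\qquad y_1=-B(v^3-w^3)=-B(y\chi),
\]
where $\chi=v^2+vw+w^2$. Write $V=V_{10}$. We have $\|w\|_{10}\le CV$ by
(\ref{step3}), and $\|y\|_\infty\le C\|h\|_5\le CV^2$ by (\ref{Y2}). Then
(\ref{lin}) and (\ref{GN}) give
\[
\|\nabla v\|_5+\|\nabla w\|_5+\|\nabla y\|_{10}+\|Ay\|_5\le CV^2,
\]
and therefore
\[
\|\chi\|_5\le CV^2,\qquad\|\nabla\chi\|_{10/3}\le CV^3,\qquad\|A\chi\|_{5/2}\le CV^4 .
\]
By (\ref{MR2}) and Leibniz's rule,
\begin{equation}\label{y1t}
\|\partial_ty_1\|_{5/2}\le C\big(\|Ay\|_5\|\chi\|_5
+\|\nabla y\|_{10}\|\nabla\chi\|_{10/3}+\|y\|_\infty\|A\chi\|_{5/2}\big)\le CV^6 .
\end{equation}
By (\ref{Y2}) and (\ref{step3}), we also have
$\sup_t|y_1|_{10}\le C\|y\|_\infty\|\chi\|_{19/5}\le CV^2$.

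Let $\mu_1=Aw_1+w^3$. The function $w$ is bounded, $w(0)=0$, and $\partial_tw$
belongs to every $L^p$, $p<\infty$. Integrating by parts in time in
$Aw_1=-\int_0^tA^2S(t-s)w^3\,ds$ gives
$\mu_1=\int_0^tS(t-s)\,\partial_s(w^3)\,ds$. In other words,
\[
\partial_t\mu_1+A^2\mu_1=3w^2\partial_tw,\qquad\mu_1(0)=0 .
\]
Test this equation with $A\mu_1=-\partial_tw_1=\partial_ty_1-\partial_tw$:
\[
\tfrac12\tfrac d{dt}|\nabla\mu_1|_2^2+|\nabla A\mu_1|_2^2
=3\int_Qw^2\,\partial_tw\,(\partial_ty_1-\partial_tw)
\le\tfrac34\int_Qw^2(\partial_ty_1)^2 .
\]
By (\ref{y1t}),
$\sup_t|\nabla\mu_1|_2\le C\|w\|_{10}\|\partial_ty_1\|_{5/2}\le CV^7$. Moreover
$|\bar\mu_1|\le C|w|_3^3\le C$ by (\ref{step3}). Apply (\ref{sob}), and (\ref{ell})
with $\phi=w_1$ and $\eta=y_1$. Since $\sup_t|y|_{10}\le C$, we get
\[
\sup_t|v|_{10}^3\le C+C\sup_t|w|_{10}^3\le C(V^7+V^6)\le CV^7 .
\]
Finally, (\ref{step3}) gives
\[
V^{10}\le C+C\,\sup_t|v|_{10}^4\int_0^{t_1}|v|_{10}^6\,dt\le CV^{28/3}.
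\]
Hence $V\le C$ and $\sup_t|u|_{10}\le C$. Thus $|u^3+\rho|_{10/3}$ is bounded in
time. In (\ref{Y1}) with $(p,r)=(\frac{10}3,\infty)$ the singularity has order at
most $\frac78$, so $\|v\|_\infty\le C$. \epr

\subsection{Global solutions in dimension $d=4,5$}

\begin{Th}\label{main}
Let $d=4,5$ and assume (\ref{cov}) and (H.1)-(H.4).

(i) Take Dirichlet conditions, or take Neumann conditions and suppose that
$|g(t,x,a)|\le C(1+|a|)$. Then (\ref{evol}) has a unique adapted solution with paths
a.s. in $L^\infty([0,T],L^q(Q))$. These paths are continuous in $L^q(Q)$, and bounded
on $[t_0,T]\times Q$ for every $t_0>0$.

(ii) Take Neumann conditions and any $g$ satisfying (H.2). Almost surely, the
solution of Lemma \ref{local} explodes if and only if its mean value $\bar u$ is
unbounded on $[0,\tau[$. Hence the conclusion of (i) holds if and only if $\bar u$
is a.s. bounded.
\end{Th}

\begin{rk}
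Example \ref{blow} shows that explosion can occur in (ii). The value $q=\infty$ is
also covered. If $u_0$ is bounded, take $q>3d/2$; then (\ref{Y1}) with
$(p,r)=(q/3,\infty)$ shows that a global solution is bounded on $[0,T]\times Q$.
\end{rk}

\noindent\emph{Proof of Theorem \ref{main}:} Multiplying $u$ by a constant, we may
assume that $R$ is monic. Let $u$ be given by Lemma \ref{local}, and fix $\omega$
outside a null set. Suppose that $g$ has linear growth, or that $\bar u$ is bounded
on $[0,\tau[$; the latter is automatic in the Dirichlet case. It suffices to show
that $u$ does not explode. Set
\begin{gather*}
\rho=R(u)-u^3-A^{-1}g(u),\qquad m(t)=\int_0^t\overline{g(u)}\,ds,\\
\zeta=S(\cdot)u_0+I\big(\sigma(u)1_{[0,\tau[}\big)+\sum_i\cH_i\,b_i(u),
\end{gather*}
where $\cH_i$ is the operator with kernel $H_i$. By (L1), $\rho$ satisfies
(\ref{A1}), and it is bounded whenever $u$ is. Since
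$\int_0^tS(t-s)g(u)\,ds=m+BA^{-1}g(u)$, equation (\ref{evol}) reads
\[
u=\zeta+m-B(u^3+\rho).
\]
Let $t_0=\tau/2$ and $\phi_0=B(u^3+\rho)(t_0)$. For $t_0\le t<\tau$,
\[
u(t)=z(t)-\int_{t_0}^tAS(t-s)(u^3+\rho)\,ds,\qquad z(t)=\zeta(t)+m(t)-S(t-t_0)\phi_0 .
\]

We check that each term of $z$ satisfies (\ref{A2}) on $[t_0,t_1]$, with time origin
$t_0$ and a constant independent of $t_1<\tau$.
\begin{itemize}
\item The first two terms of $\zeta$ are bounded on $[t_0,T]\times Q$, by
(\ref{green}) and Lemma \ref{noise} (ii). The part of $\cH_ib_i(u)$ coming from
$s\le t_0$ is bounded, by (\ref{Y1}) with $(p,r)=(q,\infty)$. The remaining part
satisfies (\ref{A2}), by (\ref{Y1}) with $(4,4)$ and (\ref{Y2}) with
$(\frac{24}5,\infty)$.
\item The function $\phi_0=\zeta(t_0)+m(t_0)-u(t_0)$ is bounded, by Lemma
\ref{local}. Hence so is $S(t-t_0)\phi_0$.
\item If $g$ has linear growth, then $|m(t)|_\infty\le C+C\int_{t_0}^t|u|_4\,ds$. If
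$\bar u$ is bounded, then $m=\bar u-\bar\zeta$ gives
$|m(t)|_\infty\le C+C|\zeta(t)|_4$.
\end{itemize}
By Lemma \ref{local}, $u$ is bounded on $[t_0,t_1]\times Q$, so Proposition
\ref{apriori} applies. It bounds $u$ on this set uniformly in $t_1<\tau$. Therefore
$u$ does not explode. \epr

\end{document}
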